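\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Basins of quasi-parabolic one-resonant germs]{Basins of quasi-parabolic one-resonant biholomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bracci and Rong on basins of attraction for quasi-parabolic one-resonant germs of $\C^{n+1}$. Each basin is the union of an explicit sequence of open sets which shrink to the origin, each one mapped into the next. The argument is the same for all values of the separation order, and in some cases it yields more basins than the original one.
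\end{abstract}

\maketitle

\section{Introduction}

Consider a germ $F$ of biholomorphism of $\C^{n+1}$ which fixes $0$ and has multipliers $1,\lambda_1,\ldots,\lambda_n$. A basic question is whether $F$ has a \textit{basin of attraction} at $0$. By this we mean an open set $B$ with $0\in\partial B$ and $F(B)\subset B$, on which the iterates of $F$ converge uniformly to $0$.

Hakim gave sufficient conditions when $F$ is tangent to the identity \cite{H2} and when $|\lambda_j|<1$ for all $j$ \cite{H1}. If the $\lambda_j$'s have modulus one and none is a root of unity, $F$ is called \textit{quasi-parabolic}. For such germs, parabolic curves were found by Bracci and Molino \cite{BM} and by Rong \cite{R1}; see also \cite{R2} for attracting domains in dimension two. Resonances provide another source of basins. This was shown by Bracci and Zaitsev \cite{BZ} for a one-dimensional family of resonances, and by Bracci, Raissy and Zaitsev \cite{BRZ} for several families.

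Bracci and Rong \cite{BR} studied germs in which the two phenomena interact. A quasi-parabolic germ is \textit{one-resonant} if there is $\al\in\N^n\setminus\{0\}$ such that, for each $j$, the solutions $\beta\in\N^n$ of $\lambda^\beta=\lambda_j$ are exactly $\beta=e_j+q\al$, $q\in\N=\{0,1,\ldots\}$. In particular $\lambda^\al=1$. Write $(z',w')=F(z,w)$, with $z\in\C$ and $w\in\C^n$. Their theorem concerns \textit{degenerately dynamically separating} germs with a separation order $l$. The hypothesis is that holomorphic changes of coordinates and finitely many blow-ups bring $F$ to the form
\begin{equation}\label{form}
\left\{
\begin{aligned}
z'&=z-\frac{1}{\nu-1}z^\nu+o(z^\nu),\\
w_j'&=\lambda_jw_j-a_jz^lw^{k\al}w_j+w_j\,o(z^lw^{k\al})+O(z^\nu),\qquad 1\le j\le n,
\end{aligned}
\right.
\end{equation}
with $\nu\ge2$, $k\ge1$ and $0\le l\le\nu-1$. Here $O(g)$ stands for $g$ times a holomorphic function of $(z,w)$, and $o(g)$ for $g$ times one that vanishes at $0$. The integer $\nu$ is the \textit{order} of $F$, and $\rho(F):=k$ is its \textit{one-resonant order}. Such a germ is \textit{attracting with respect to $\{\lambda_1,\ldots,\lambda_n\}$} if
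\[
A:=\sum_{j=1}^n\al_ja_j\lambda_j^{-1}\neq0
\quad\text{and}\quad
\Re(a_j\lambda_j^{-1}A^{-1})>0,\qquad 1\le j\le n.
\]
We prove the following form of \cite[Theorem 1.1]{BR}.

\begin{theorem}\label{main}
A quasi-parabolic one-resonant germ $F$ of order $\nu$, which is degenerately dynamically separating and attracting with respect to $\{\lambda_1,\ldots,\lambda_n\}$, has at least $(\nu-1)\rho(F)$ pairwise disjoint basins of attraction at $0$.
\end{theorem}

\begin{remark}
In \cite{BR} this number is reached for $l=0$ and $l=\nu-1$, while $\rho(F)$ basins are obtained for $0<l<\nu-1$.
\end{remark}

The proof in \cite{BR} constructs an invariant domain from sectors and from an inequality between $|z|$ and $|u|$, where $u=w^\al$. The inequality is of power type if $l<\nu-1$ and of logarithmic type if $l=\nu-1$. Its invariance is checked in two regimes in the first case and in three in the second, and convergence is deduced afterwards. We instead prescribe where the orbit should be at time $m$, up to a small relative error, and check that this is inherited at time $m+1$. No inequality between $|z|$ and $|u|$ has to be propagated, there are no cases, and convergence is part of the construction.

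Several ingredients are not new. The coordinate $z^{1-\nu}$ is that of Leau and Fatou. Projecting by $u=w^\al$ and bounding $w$ by a power of $|u|$ come from \cite{BZ}. The recursion for $u^{-k}$ in \eqref{step} is found in \cite{BR}, where it is summed to obtain the speed of convergence; we use that sum to define the basin. Following an approximate solution by induction is also a standard device. Apart from the elementary Poincar\'e--Dulac substitution recalled in Section \ref{two}, no earlier result is used in the proof.

\section{Quasi-parabolic one-resonant germs}\label{two}

The forms in which the hypotheses are expressed in \cite[(1.1), (2.2), (3.1)]{BR} are all instances of \eqref{form}. Indeed, the exponents $l_j$ there are assumed to equal $l\le\nu-1$, and the exponents $r_j$ to be at least $\nu$. Hence the terms $b_jz^{r_j}w_j$ and the non-resonant remainders belong to our $O(z^\nu)$.

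The composition of the blow-ups and changes of coordinates semi-conjugates \eqref{form} to the given germ, and it is injective and open off the exceptional divisor $\{z=0\}$. It therefore carries disjoint basins contained in $\{z\ne0\}$ to disjoint basins, and we may assume that $F$ itself is \eqref{form}. Set
\[
p:=\nu-1,\qquad u:=w^\al,\qquad t:=z^lu^k,\qquad c_j:=a_j\lambda_j^{-1},
\]
and let $\|\cdot\|$ be the maximum norm. A dilation of $w$ multiplies all the $a_j$'s by any prescribed non-zero constant, so we can take $A=1/k$. Then
\begin{equation}\label{c}
\sum_{j=1}^n\al_jc_j=\frac1k,\qquad \Re c_j>0\quad(1\le j\le n).
\end{equation}
Fix an integer $N>\max\{p,k|\al|\}$ such that $N\Re c_j>2$ for all $j$.

Suppose that $w_j'$ contains a monomial $bz^iw^\beta$ not divisible by $w_j$. Then $i\ge\nu$ by \eqref{form}, and $\lambda^\beta\ne\lambda_j$ by one-resonance. Replacing the coordinate $w_j$ by $w_j+b(\lambda_j-\lambda^\beta)^{-1}z^iw^\beta$ removes this monomial and affects no other term of the same or lower degree. The substitution fixes $z$ and is the identity modulo $z^\nu$, so it preserves \eqref{form} and the $a_j$'s. After removing all such monomials of degree less than $\nu+N$, in order of increasing degree, we have
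\begin{equation}\label{good}
\left\{
\begin{aligned}
z'&=z\big(1-z^p/p+o(z^p)\big),\\
w_j'&=\lambda_jw_j\big(1-c_jt+o(t)+O(z^\nu)\big)+O\big(|z|^\nu\|(z,w)\|^N\big),
\end{aligned}
\right.
\end{equation}
where the last term denotes a bound on the modulus.

There are $pk$ pairs $(\xi,\eta)$ with $\xi^p=\xi^l\eta^k=1$, and the corresponding sets
\[
\Sigma_{\xi,\eta}:=\{(z,w):\ zu\ne0,\ |\arg(z/\xi)|<\pi/p,\ |\arg(u/\eta)|<\pi/k\}
\]
are pairwise disjoint. If $\omega^{|\al|}=\eta$, the rotation $(z,w)\mapsto(\xi z,\omega w)$ leaves $z^p$ and $t$ unchanged. Thus it preserves the form \eqref{good}, with the same $c_j$'s, and it maps $\Sigma:=\Sigma_{1,1}$ onto $\Sigma_{\xi,\eta}$. So it is enough to find one basin in $\Sigma$ for each germ satisfying \eqref{c} and \eqref{good}.

\section{Proof of Theorem \ref{main}}

For $m\ge2$ put
\[
d_m:=m^{-l/p},\qquad s_m:=d_1+\cdots+d_{m-1},\qquad \tau_m:=d_m/s_m,
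\]
with $d_1=1$. These will be the approximate values of $z^l$, $u^{-k}$ and $t$ at time $m$. Since $0\le l\le p$, we have $1/i\le d_i\le1$ and $d_i\le md_m/i$ for $i\le m$. Summing over $i$ gives
\begin{equation}\label{sums}
\log m\le s_m\le m,\qquad \frac1{m(1+\log m)}\le\tau_m\le\frac1{\log m}.
\end{equation}
Choose $0<\eps<1/10$ so that $N\Re(c_j\zeta)>2$ for all $j$ whenever $|\zeta-1|\le5\eps$. Let $K_m$ be the open set of points $(z,w)\in\Sigma$ such that
\begin{equation}\label{K}
|z^{-p}-m|<\eps m,\qquad |u^{-k}-s_m|<2\eps s_m,\qquad s_m\|w\|^N<1.
\end{equation}
By \eqref{sums}, the sets $K_m$ shrink to $0$. They are non-empty for large $m$: as $N>k|\al|$, we can take $z=m^{-1/p}$ and $w_1=\cdots=w_n=s_m^{-1/(k|\al|)}$.

We claim that
\begin{equation}\label{claim}
F(K_m)\subset K_{m+1}\quad\text{for all large }m.
\end{equation}
From now on $(z,w)\in K_m$, and the Landau symbols refer to $m\to\infty$, uniformly on $K_m$.

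We first read off from \eqref{K} the sizes of the terms in \eqref{good}. Since $|\arg z|<\pi/p$, the number $z^l/d_m$ is the principal value of $x^{-l/p}$ at $x=z^{-p}/m$. On the disc $|x-1|<1/10$ the derivative of this function has modulus less than $3/2$. This gives the first of the estimates
\begin{equation}\label{near}
|z^l-d_m|\le\tfrac32\eps d_m,\qquad |t/\tau_m-1|\le5\eps,
\end{equation}
and the second follows on dividing $z^l/d_m$ by $u^{-k}/s_m$. Moreover, by \eqref{sums} and $N>p$,
\[
|z|^\nu=O(m^{-1-1/p})=o(\tau_m),\qquad \|(z,w)\|^N=O(1/s_m)=O(|u|).
\]
Hence the second line of \eqref{good} becomes
\begin{equation}\label{w}
w_j'=\lambda_jw_j\big(1-c_jt+o(\tau_m)\big)+o(\tau_m|u|).
\end{equation}

Now we compute one step. Let $u':=(w')^\al$. Multiplying the equations \eqref{w}, and using $\lambda^\al=1$ and \eqref{c}, we get $u'=u(1-t/k+o(\tau_m))$. Since $u^{-k}\tau_m=O(d_m)$, this and the first line of \eqref{good} give
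\begin{equation}\label{step}
(z')^{-p}=z^{-p}+1+o(1),\qquad (u')^{-k}=u^{-k}+z^l+o(d_m).
\end{equation}
By \eqref{near} and the choice of $\eps$ we have $\Re(c_jt)>2\tau_m/N$. As $|u|\le\|w\|$, it follows from \eqref{w} that
\begin{equation}\label{norm}
\|w'\|^N\le\big(1-2\tau_m+o(\tau_m)\big)\|w\|^N.
\end{equation}
Since $s_{m+1}=s_m+d_m=(1+\tau_m)s_m$, for large $m$ we obtain from \eqref{K}, \eqref{near}, \eqref{step} and \eqref{norm}
\[
\begin{aligned}
|(z')^{-p}-(m+1)|&\le\eps m+o(1)<\eps(m+1),\\
|(u')^{-k}-s_{m+1}|&\le2\eps s_m+\tfrac32\eps d_m+o(d_m)<2\eps s_{m+1},\\
s_{m+1}\|w'\|^N&\le(1+\tau_m)\big(1-2\tau_m+o(\tau_m)\big)<1.
\end{aligned}
\]
These are the conditions \eqref{K} for $m+1$. Finally, $z^{-p}$ and $u^{-k}$ have positive real part, so $|\arg z|<\pi/(2p)$ and $|\arg u|<\pi/(2k)$. Since $z'/z$ and $u'/u$ are $1+o(1)$, the point $(z',w')$ is still in $\Sigma$. This proves \eqref{claim}.

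For $m_0$ large, $B:=\bigcup_{m\ge m_0}K_m$ is an open subset of $\Sigma$ with $0\in\partial B$. By \eqref{claim}, $F^i(B)\subset\bigcup_{m\ge m_0+i}K_m$ for all $i\ge0$. Thus $F(B)\subset B$ and $F^i\to0$ uniformly on $B$, and Theorem \ref{main} is proved.\qed

\begin{remark}
By \eqref{claim}, the $i$-th iterate of a point of $B$ has $|z|^{-p}$ comparable to $i$ and $|u|^{-k}$ comparable to $s_i$. The sum $s_i$ grows like $i^{1-l/p}$ if $l<\nu-1$ and like $\log i$ if $l=\nu-1$. These are the two speeds found in \cite{BR}. The proof does not distinguish between them because it needs only \eqref{sums}.
\end{remark}

\begin{remark}
The definition of a basin in \cite{BZ} asks for arbitrarily small neighborhoods $\Omega$ of $0$ with $F(B\cap\Omega)\subset B\cap\Omega$. Uniform convergence provides them: take $\Omega=W\cup\bigcup_{i\ge0}F^i(B\cap W)$, where $W$ is a sufficiently small ball centered at $0$.
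\end{remark}

\end{document}
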